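\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\QED}{\hfill(Q.E.D.)\medskip}

\begin{document}

\title{The order of marginality for non-compatible random events}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We study which joint distributions of $n$ non-compatible observables are marginals of joint distributions of more observables. For every $n\ge2$ there is a finite orthomodular lattice with an $s_n$-map and no $s_{n+1}$-map. Bell-type inequalities in any bounded number of events do not guarantee a single further step of extension. The maps which extend to all dimensions are exactly the mixtures of two-valued states.

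\section{Introduction}

Let $\xi_1,\xi_2,\dots$ be random variables on a probability space. One measure gives their joint distribution functions in all dimensions, and
$$F_{\xi_1,\dots,\xi_n}(r_1,\dots,r_n)=\lim_{r\to\infty}F_{\xi_1,\dots,\xi_{n+1}}(r_1,\dots,r_n,r).$$
For non-compatible events, N\'an\'asiov\'a and Khrennikov \cite{NK} replace the probability of an intersection of $n$ events by an $s_n$-map, which must be given separately for each $n$. They prove that every marginal of such a map is commutative. Which commutative maps are marginals? Do joint distributions of $n$ observables, for $n$ large enough, force those of $n+1$ observables to exist?

\begin{defi}
An orthomodular lattice (an OML) is a lattice $L$ with bounds $0\ne1$ and an order-reversing involution $\perp$, such that $a\vee a^\perp=1$ and
$$a\le b\quad\Longrightarrow\quad b=a\vee(a^\perp\wedge b).$$
\end{defi}

The last law is equivalent to the condition that $a<b$ implies $a^\perp\wedge b\ne0$. We write $a\perp b$ if $a\le b^\perp$, and we put $a^1=a$, $a^0=a^\perp$. Elements of a common Boolean subalgebra are \emph{compatible}. A map $f$ on $L$ is \emph{additive} if $f(a\vee b)=f(a)+f(b)$ whenever $a\perp b$. A \emph{state} is an additive map $s:L\to[0,1]$ with $s(1)=1$. It is \emph{two-valued} if its values are $0$ and $1$.

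\begin{defi}[\cite{N,NK}]
An $s_n$-map on $L$ is a map $p:L^n\to[0,1]$ such that
\begin{itemize}
\item[(s1)] $p(1,\dots,1)=1$;
\item[(s2)] $p(a_1,\dots,a_n)=0$ whenever $a_i\perp a_{i+1}$ for some $i$;
\item[(s3)] $p$ is additive in each argument.
\end{itemize}
It is commutative if it is invariant under permutations of the arguments. It is the marginal of an $s_N$-map $q$, $N>n$, if
$$p(a_1,\dots,a_n)=q(a_1,\dots,a_n,1,\dots,1).$$
\end{defi}

The right side is always an $s_n$-map. We call
$$\ord L=\sup\{n;\ L\text{ has an }s_n\text{-map}\}$$
the \emph{order} of $L$. Here an $s_1$-map is a state, and $\ord L=0$ if there is no state.

The closest later work concerns $n=2$. N\'an\'asiov\'a and Val\'a\v skov\'a \cite{NV} relate the existence of a trivariate extension to a triangle inequality. Pykacz, Val\'a\v skov\'a and N\'an\'asiov\'a \cite{PVN} prove that the Bell--Wigner inequality is necessary for such an extension. They also note that the existence of these maps is largely unsettled. N\'an\'asiov\'a and Pulmannov\'a \cite{NP} obtain $s_2$-maps from tracial states on von Neumann algebras.

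Our main result is Proposition 4.3. For every $n\ge3$ and every $N$ it gives a finite OML with no $s_{n+1}$-map at all, but with an $s_n$-map which agrees with a classical probability on any $N$ events. The bivariate marginal of this map is the trace of a faithful representation by projections. The case $n=2$ is treated in Corollary 2.1 and Proposition 4.4. Section 2 shows when extension is possible, and that on von Neumann algebras without type $I_2$ summand every $s_3$-map is already classical. Proposition 4.5 finds, up to a constant factor, the largest finite order for a given dimension of the state space.

Several tools come from other subjects. The parity equations on a graph are Tseitin's \cite{T}. Hiding their contradiction from a bounded number of queries is a standard idea in proof complexity, see e.g.\ \cite{Gri}, and our hiding rule is a variant of the havens of \cite{ST}. Operator solutions on non-planar graphs are due to Arkhipov \cite{Ar}. What is added here is an orthomodular lattice carrying these equations, and the exact determination of its order.

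\section{Marginals of an $s_n$-map}

Let $p$ be an $s_n$-map, $n\ge2$. We use the following facts from \cite[Propositions 2.1 and 2.2]{NK}.
\begin{itemize}
\item[(F1)] The value of $p$ is $0$ if any two arguments are orthogonal. The map $\nu(a)=p(a,\dots,a)$ is a state, and $p(a_1,\dots,a_n)\le\nu(a_i)$.
\item[(F2)] An argument $1$ can be replaced by any of the other arguments.
\item[(F3)] If two arguments are compatible, both can be replaced by their infimum, and all the arguments can be permuted.
\end{itemize}
From (F2) and (F3) we get
\begin{itemize}
\item[(F4)] On tuples which contain $1$ or a repetition, the value of $p$ depends only on the set of the entries different from $1$.
\end{itemize}

\begin{defi}
An $s_n$-map $p$ is $N$-classical if for every $F\subset L$ with $|F|\le N$ there are events $S_a$, $a\in F$, in a probability space, such that
$$p(a_1,\dots,a_n)=P(S_{a_1}\cap\dots\cap S_{a_n})\qquad(a_1,\dots,a_n\in F).$$
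It is classical if there is a Radon probability $\mu$ on the compact space of two-valued states, such that
$$p(a_1,\dots,a_n)=\int\omega(a_1)\cdots\omega(a_n)\,d\mu(\omega).$$
\end{defi}

An $N$-classical map satisfies every Bell-type inequality in $N$ events. For $N=4$ these include the triangle, Bell--Wigner and Clauser--Horne inequalities of \cite{NV,PVN}. The next proposition is the analogue for $s_n$-maps of known facts on hidden variables and shareable correlations \cite{F,MAG}.

\begin{prop}
Let $p$ be an $s_n$-map on an OML $L$, $n\ge2$.
\begin{itemize}
\item[(1)] A marginal of an $s_N$-map is $N$-classical.
\item[(2)] The following are equivalent: (a) $p$ is a marginal of an $s_N$-map for every $N>n$; (b) $p$ is $N$-classical for every $N$; (c) $p$ is classical.
\item[(3)] $\ord L=\infty$ if and only if $L$ has a two-valued state.
\end{itemize}
\end{prop}
Proof.
(1) Let $p$ be the marginal of an $s_N$-map $q$ and let $F=\{b_1,\dots,b_r\}$, $r\le N$. Give $\varepsilon\in\{0,1\}^r$ the probability $q(b_1^{\varepsilon_1},\dots,b_r^{\varepsilon_r},1,\dots,1)$ and put $S_{b_j}=\{\varepsilon_j=1\}$. By additivity, $P(S_{a_1}\cap\dots\cap S_{a_n})$ is the value of $q$ on the tuple with $b_j$ in place $j$ when $b_j\in\{a_1,\dots,a_n\}$, and with $1$ elsewhere. Since $n<N$, (F4) shows that this is $p(a_1,\dots,a_n)$.

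(2) By (1), (a) implies (b). If (c) holds, the same integral with $N$ factors gives (a). Assume (b). Take a finite $F$ containing $1$. Let $\omega(a)$ be the indicator of $S_a$ for $a\in F$, and let $\omega(a)=0$ otherwise. For $a,c\in F$ we have $E[\omega(a)\omega(c)]=p(a,c,1,\dots,1)$. Hence, if $a\perp b$ and $a,b,a\vee b\in F$, expanding the square and using (s3) gives
$$E\big[(\omega(a\vee b)-\omega(a)-\omega(b))^2\big]=0.$$
Also $\omega(1)=1$ almost surely. Let $\mu$ be a weak$^*$ cluster point, as $F$ increases, of the laws of $\omega$ on $\{0,1\}^L$. Each axiom of a two-valued state defines a clopen set, which has $\mu$-measure $1$. As $\mu$ is Radon, the intersection of these sets has measure $1$. The functions $\omega(a_1)\cdots\omega(a_n)$ are continuous, so (c) follows.

(3) A two-valued state $\omega$ gives the $s_N$-maps $\omega(a_1)\cdots\omega(a_N)$. Conversely, let $\ord L=\infty$. For each $N$ there is an $N$-classical $s_2$-map by (1). The computation in (2) shows that any finitely many axioms of a two-valued state can be satisfied together. Compactness completes the proof. \QED

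If there are few states, one finite level decides. The argument resembles the finite convergence of the Sherali--Adams hierarchy \cite{SA}.

\begin{prop}
Let the set of states of $L$ have finite affine dimension $d\ge1$. Then every $s_n$-map with $n>d$ is classical.
\end{prop}
Proof. Regard the elements of $L$ as functions on the set of states. Choose $b_1,\dots,b_d\in L$ so that $1,b_1,\dots,b_d$ is a basis of their linear span. For $\varepsilon\in\{0,1\}^d$ put $\mu_\varepsilon=p(b_1^{\varepsilon_1},\dots,b_d^{\varepsilon_d},1,\dots,1)$. If $\mu_\varepsilon>0$, then
$$s_\varepsilon(a)=\mu_\varepsilon^{-1}p(b_1^{\varepsilon_1},\dots,b_d^{\varepsilon_d},a,1,\dots,1)$$
is a state, and $s_\varepsilon(b_j)=\varepsilon_j$ by (F1). We claim that
$$p(a_1,\dots,a_n)=\sum_{\mu_\varepsilon>0}\mu_\varepsilon\,s_\varepsilon(a_1)\cdots s_\varepsilon(a_n).$$
In each argument both sides are multiples of states, so they respect all linear relations in the span. It is therefore enough to take $a_i\in\{1,b_1,\dots,b_d\}$. As $n>d$, such a tuple contains $1$ or a repetition. By (F4), both sides are then the sum of those $\mu_\varepsilon$ for which $\varepsilon_j=1$ whenever $b_j$ occurs. This proves the claim. Finally
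$$0=p(a,a^\perp,1,\dots,1)=\sum\mu_\varepsilon s_\varepsilon(a)(1-s_\varepsilon(a)),$$
so every $s_\varepsilon$ is two-valued. \QED

\begin{ex}\rm
The bound $n>d$ is sharp. Let $L=\{0,1,b_1,b_1^\perp,\dots,b_d,b_d^\perp\}$ be the horizontal sum of $d\ge2$ four-element Boolean algebras. Its states form the cube $[0,1]^d$. Let $u$ be the classical $s_d$-map given by the uniform measure on the $2^d$ two-valued states. Let $\sigma_i(b_i)=1$, $\sigma_i(b_i^\perp)=-1$ and $\sigma_i=0$ elsewhere. Then $\sigma_i$ is additive, and
$$p(a_1,\dots,a_d)=u(a_1,\dots,a_d)+2^{-d}\sigma_1(a_1)\cdots\sigma_d(a_d)$$
is an $s_d$-map, since $u=2^{-d}$ wherever the second term is non-zero. It is not commutative, so it is not classical.
\end{ex}

\begin{prop}\quad
\begin{itemize}
\item[(1)] The lattice $L(\mathbb R^3)$ of subspaces of $\mathbb R^3$ has no $s_3$-map.
\item[(2)] Let $M$ be a von Neumann algebra without type $I_2$ summand, and let $zM$ be its abelian summand. Every $s_n$-map with $n\ge3$ on the projections of $M$ is classical and has $\nu(z)=1$. In particular, there is none if $z=0$.
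\end{itemize}
\end{prop}
Proof.
(1) Let $p$ be an $s_3$-map and let $a\ne b$ be lines. If $p(a,b,1)>0$, then $p(a,b,\cdot)/p(a,b,1)$ is a state with value $1$ on both $a$ and $b$. By Gleason's theorem \cite{Gl} it is given by a density matrix, whose range lies in $a\wedge b=0$. This is impossible, so $p(a,b,1)=0$. Summing over three orthogonal lines $b$ different from $a$ gives $\nu(a)=0$ for every line $a$. This contradicts $\nu(1)=1$.

(2) Let $e$ be a sum of three orthogonal equivalent projections. Matrix units give a copy of $L(\mathbb R^3)$ with greatest element $e$. If $\nu(e)>0$, then $p(a,b,c,1,\dots,1)/\nu(e)$ is an $s_3$-map on this copy. Hence $\nu(e)=0$.

We use the type decomposition \cite[Chapter 6]{KR}. In the summand with no finite type $I$ part, the identity is itself such an $e$. In a summand of type $I_m$, $3\le m<\infty$, the identity is a sum of $m$ equivalent projections. Group them into triples. At most two remain, and each of these also belongs to some triple. Adding over all the summands, we see that $1-z$ is a sum of at most three projections, each lying below some $e$ as above. So $\nu(1-z)=0$. By (F1) and (F3),
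$$p(a_1,\dots,a_n)=p(za_1,\dots,za_n)=\nu(za_1\wedge\dots\wedge za_n).$$
On the Boolean algebra of projections of $zM$, the state $\nu$ is given by a Radon probability on the Stone space. Each point $t$ of that space gives a two-valued state $a\mapsto t(za)$. \QED

\begin{coro}
There is a finite OML of order $2$.
\end{coro}
Proof. Let $T$ be a finite non-empty family of orthogonal triples of lines in $\mathbb R^3$. Two distinct lines have only one common perpendicular. So two triples share at most one line, and $T$ has no loop of order $3$ or $4$. By Greechie's loop lemma \cite{Gre}, pasting the corresponding Boolean algebras gives an OML $L_T$ (compare \cite{SvT}). It has the $s_2$-map $\frac13\tr(P_aP_b)$, where $P_a$ is the projection onto $a$. Suppose that every $L_T$ has an $s_3$-map. Extend these maps by zero to $L(\mathbb R^3)^3$ and take a pointwise cluster point as $T$ increases. Each instance of (s1)--(s3) holds for all large $T$, so we get an $s_3$-map on $L(\mathbb R^3)$. This contradicts Proposition 2.3. \QED

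\section{The lattice of a cubic graph}

Let $G=(V,E)$ be a finite connected cubic graph with no cycle of length less than $5$. Let $E(v)$ be the set of the three edges at $v$. Fix $v_0\in V$, and put $c(v_0)=1$ and $c(v)=0$ for $v\ne v_0$. Values on edges are added modulo $2$. Consider the equations
\begin{equation}\label{eq}
\sum_{e\in E(v)}x(e)=c(v)\qquad(v\in V).
\end{equation}
Their sum is $0=1$, so they have no common solution.

\begin{defi}
An atom at $v$ is a map $\alpha:E(v)\to\{0,1\}$ which satisfies the equation at $v$. The four atoms at $v$ form the set $A_v$, and $A=\bigcup_vA_v$. We write $\alpha\perp\beta$ if $\alpha$ and $\beta$ differ on an edge on which both are defined. For $U\subset A$, let $U^\perp$ be the set of atoms orthogonal to all members of $U$. We put
$$L(G)=\{U\subset A;\ U=U^{\perp\perp}\},$$
ordered by inclusion.
\end{defi}

We identify $\alpha$ with $\{\alpha\}$. Let $[e,i]$ be the set of atoms with value $i$ on $e$. It has two atoms at each end of $e$. By a \emph{middle element} we mean a set $[e,i]$, or a pair of orthogonal atoms at adjacent vertices.

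\begin{prop}
$L(G)$ is an OML of height $4$. Its elements are $\emptyset$, the atoms, the middle elements, the sets $\alpha^\perp$, and $A$.
\end{prop}
Proof. As for any symmetric irreflexive relation, $L(G)$ is an orthocomplemented lattice, consisting of all intersections of sets $\alpha^\perp$. Let $\alpha\in A_v$ and $\beta\in A_w$ be distinct. Since $G$ has no cycles of length $3$ or $4$, the set $\alpha^\perp\cap\beta^\perp$ is as follows.
\begin{itemize}
\item[(a)] If $v=w$, the atoms agree on exactly one edge $e$, and we get $[e,\alpha(e)+1]$.
\item[(b)] If $e=vw$ is an edge and $\alpha(e)=\beta(e)$, we again get $[e,\alpha(e)+1]$.
\item[(c)] If $e=vw$ and $\alpha(e)\ne\beta(e)$, we get the pair $\{\alpha',\beta'\}$. Here $\alpha'$ is the other atom at $v$ with the value $\alpha(e)$ on $e$, and $\beta'$ is defined likewise.
\item[(d)] If $v,w$ are at distance $2$, we get one atom at their unique common neighbour. At a greater distance we get $\emptyset$.
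\end{itemize}
Further, $[e,i]\cap\gamma^\perp$ is $[e,i]$ if $\gamma\in[e,i+1]$. It is one atom if $\gamma\in[e,i]$. It is also one atom if $\gamma$ is at a vertex outside $e$ adjacent to an end of $e$. In all other cases it is empty. This proves the list of elements.

The middle elements are pairwise incomparable, and the complement of a middle element is a middle element. Every atom of a middle element is orthogonal to another atom of it.

Let $U\subsetneq W$ in $L(G)$. We need $W\cap U^\perp\ne\emptyset$, which is clear if $U=\emptyset$ or $W=A$. Three cases remain. If $U$ is an atom and $W$ is a middle element, use the previous paragraph. If $U=\{\alpha\}$ and $W=\beta^\perp$, use (a) or (c). If $U$ is a middle element and $W=\beta^\perp$, then $\beta$ lies in the middle element $U^\perp$, which contains an atom orthogonal to $\beta$. \QED

Since $G$ has no triangles, any orthogonal set of atoms lies in $A_v\cup A_w$ for some edge $e=vw$. Thus the maximal orthogonal subsets of $A$ are the sets $A_v$ and the sets
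$$(A_v\cap[e,i])\cup(A_w\cap[e,i+1]).$$
For each $a\in L(G)$ choose a maximal orthogonal subset $D_a$ of $a$. By orthomodularity its supremum is $a$.

We call a map $f$ from $A$ to a real vector space \emph{balanced} if
$$\sum_{\alpha\in A_v\cap[e,i]}f(\alpha)=\sum_{\beta\in A_w\cap[e,i]}f(\beta)\qquad(e=vw\in E,\ i=0,1).$$

\begin{prop}
If $f$ is balanced, then $f(a)=\sum_{\alpha\in D_a}f(\alpha)$ does not depend on the choice of $D_a$, and is additive on $L(G)$. Consequently, a function on $A^n$ which is balanced in each argument extends to a function on $L(G)^n$ which is additive in each argument.
\end{prop}
Proof. As $G$ is connected, $f$ has the same sum over all maximal orthogonal subsets of $A$. The set $D_a\cup D_{a^\perp}$ is one of them, so the sum over $D_a$ does not depend on $D_a$. If $a\perp b$, then $D_a\cup D_b$ is a maximal orthogonal subset of $a\vee b$. This gives additivity. For $n$ arguments, apply this to each argument in turn. \QED

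Let $H$ be a connected subgraph of $G$ containing $v_0$. Except in Proposition 4.4, we shall take $H=G$. For a vertex $z$ of $H$, let $\Omega_z$ be the set of all $x:E\to\{0,1\}$ which vanish outside $H$ and satisfy (\ref{eq}) at every vertex other than $z$. Such an $x$ necessarily violates the equation at $z$. The set $\Omega_z$ contains the indicator of a path in $H$ from $v_0$ to $z$. Let $P_z$ be the uniform probability on $\Omega_z$.

Adding the indicator of a path in $H$ from $z$ to $z'$ maps $\Omega_z$ bijectively onto $\Omega_{z'}$. Therefore:
\begin{itemize}
\item[($*$)] the values of $x$ on the edges outside this path have the same joint distribution under $P_z$ and $P_{z'}$.
\end{itemize}

\begin{defi}
An $n$-refuge in $H$ assigns to each $X\subset V$ with $1\le|X|\le n$ a vertex $h(X)\notin X$ of $H$, subject to the following condition. Whenever $|Y|\le n-1$ and $e=vw\in E$, the vertices $h(Y\cup\{v\})$ and $h(Y\cup\{w\})$ are joined by a path in $H$ which avoids the vertices of $Y$ and the edge $e$.
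\end{defi}

\begin{prop}
Let $h$ be an $n$-refuge, $n\ge2$. For atoms $\alpha_j\in A_{v_j}$ put
\begin{equation}\label{p}
p(\alpha_1,\dots,\alpha_n)=P_{h(\{v_1,\dots,v_n\})}(x\text{ extends }\alpha_1,\dots,\alpha_n).
\end{equation}
Then $p$ extends to a commutative $s_n$-map on $L(G)$.
\end{prop}
Proof. The function (\ref{p}) is symmetric and non-negative. It vanishes if two of the atoms are orthogonal. Fix $\alpha_2,\dots,\alpha_n$, let $Y$ be the set of their vertices, and let $e=vw$. Put $z=h(Y\cup\{v\})$. As $z\ne v$, every $x\in\Omega_z$ extends exactly one atom at $v$. Hence
$$\sum_{\alpha\in A_v\cap[e,i]}p(\alpha,\alpha_2,\dots,\alpha_n)=P_z(x(e)=i,\ x\text{ extends }\alpha_2,\dots,\alpha_n).$$
The same holds for $w$, with $z'=h(Y\cup\{w\})$. The event involves only $e$ and the edges at $Y$, so the two probabilities are equal by ($*$). Thus $p$ is balanced in each argument, and Proposition 3.2 gives (s3). If $a\perp b$, all atoms of $D_a$ are orthogonal to all atoms of $D_b$, which gives (s2). Summing over $A_v^n$ for one vertex $v$ gives (s1). Non-negativity and additivity then give $p\le1$. \QED

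\begin{prop}
Let $G$ be $3$-connected and non-planar, let $H=G$, and let $p$ be given by (\ref{p}). Put $p_2(a,b)=p(a,b,1,\dots,1)$.
\begin{itemize}
\item[(1)] $p_2(a,b)=0$ only if $a\perp b$.
\item[(2)] There is an additive map $a\mapsto\Pi_a$ into the projections of a finite-dimensional real Hilbert space, such that $\Pi_1=I$,
$$p_2(a,b)=\frac{\tr(\Pi_a\Pi_b)}{\tr I},\qquad\text{and}\qquad a\le b\iff\Pi_a\le\Pi_b.$$
\end{itemize}
\end{prop}
Proof.
(1) Let $C_{vw}$ be the set of non-orthogonal pairs in $A_v\times A_w$, where $v=w$ is allowed. Put $z=h(\{v,w\})$. The graph $G-\{v,w\}$ is connected. By adding paths to $z$ inside it, we can correct the equations at all its other vertices. So every pair in $C_{vw}$ extends to an element of $\Omega_z$. The restriction map $\Omega_z\to C_{vw}$ is affine and onto, so its fibres have equal size. With (F2) this gives
\begin{equation}\label{pair}
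p_2(\alpha,\beta)=1/|C_{vw}|\qquad((\alpha,\beta)\in C_{vw}).
\end{equation}
If $a\not\perp b$, then $D_a\times D_b$ contains a non-orthogonal pair, so $p_2(a,b)>0$.

(2) We first recall the construction of \cite{Ar}. With the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$, form the Mermin--Peres square \cite{Me,Pe}
$$\begin{array}{ccc}
I\otimes\sigma_3&\sigma_3\otimes I&\sigma_3\otimes\sigma_3\\
\sigma_1\otimes I&I\otimes\sigma_1&\sigma_1\otimes\sigma_1\\
\sigma_1\otimes\sigma_3&\sigma_3\otimes\sigma_1&\sigma_2\otimes\sigma_2.
\end{array}$$
Its entries are real symmetric involutions. In each row and column they commute. Their product is $-I$ in the last column, and $I$ in the other five lines.

By Kuratowski's theorem, the cubic graph $G$ contains a subdivision of $K_{3,3}$. Identify its six branch vertices with the rows and columns. Put each entry of the square on all edges of the corresponding path, and put $I$ on the remaining edges. Change the signs along a path from the last-column vertex to $v_0$. We obtain symmetric involutions $Y_e$ on $\mathbb R^4$, which commute at each vertex $v$ and have product $(-1)^{c(v)}I$ there. For $\alpha\in A_v$ let
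$$Q_\alpha=\prod_{e\in E(v)}\frac{I+(-1)^{\alpha(e)}Y_e}{2}.$$
These are projections, and their sum over $A_v\cap[e,i]$ is $(I+(-1)^iY_e)/2$. In particular, their sum over $A_v$ is $I$, and $Q_\alpha Q_\beta=0$ if $\alpha\perp\beta$.

To make the representation faithful, let $Z$ be the group of all $x:E\to\{0,1\}$ with sum $0$ at every vertex, and put
$$\Pi_\alpha=\bigoplus_{x\in Z}Q_{\alpha+x|_{E(v)}}\qquad(\alpha\in A_v).$$
This map is balanced, and it sends orthogonal atoms to orthogonal projections. By Proposition 3.2 it extends to an additive projection-valued map with $\Pi_1=I$.

Let $(\alpha,\beta)\in C_{vw}$. The set $\Omega_z$ is a coset of $Z$. By the proof of (1), the translates of $(\alpha,\beta)$ by the elements of $Z$ therefore cover $C_{vw}$ uniformly. Pairs outside $C_{vw}$ have $Q_\gamma Q_\delta=0$. Hence
$$\frac{\tr(\Pi_\alpha\Pi_\beta)}{4|Z|}=\frac1{4|C_{vw}|}\sum_{\gamma\in A_v,\ \delta\in A_w}\tr(Q_\gamma Q_\delta)=\frac1{|C_{vw}|}.$$
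By (\ref{pair}) and additivity, the trace formula holds for all $a,b$. Finally, $\Pi_a\le\Pi_b$ is equivalent to $p_2(a,b^\perp)=0$, and by (1) this is equivalent to $a\le b$. \QED

The map $\Pi$ is an embedding of orthomodular posets. It need not preserve suprema of non-orthogonal elements.

\section{Joint distributions which are not marginal}

\begin{defi}
Let $k\ge4$ and $m\ge2$. The graph $G_{k,m}$ consists of the following parts.
\begin{itemize}
\item[(i)] There are $k$ disjoint paths $R_i$ from $s_i$ to $t_i$, called rails. Their inner vertices are given by (ii).
\item[(ii)] List the pairs $\{i,j\}\subset\{1,\dots,k\}$ lexicographically, and repeat the list $m$ times. For each successive entry $\{i,j\}$, place the next vertex on $R_i$ and the next vertex on $R_j$, and join them by an edge, called a rung. The vertices coming from one copy of the list form a round.
\item[(iii)] There is a cap at each end. If $k\ge5$, the caps are a cycle through $s_1,\dots,s_k$ in which $s_1,s_2$ are not adjacent, and a cycle through $t_1,\dots,t_k$ in which $t_{k-1},t_k$ are not adjacent. If $k=4$, the first cap has four new vertices $u_{12},u_{34},u_{13},u_{24}$, with the edges $u_{ij}s_i$, $u_{ij}s_j$, $u_{12}u_{34}$ and $u_{13}u_{24}$. The second cap is a copy of it on the $t_i$.
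\end{itemize}
We take $v_0=s_1$.
\end{defi}

Each round induces a connected subgraph which meets every rail.

\begin{prop}
The graph $G_{k,m}$ is cubic, $3$-connected and non-planar, and has no cycle of length less than $5$.
\end{prop}
Proof. All degrees are $3$ by construction. Contracting the rails, and for $k=4$ also the edge $u_{12}u_{34}$, shows that there is a $K_5$ minor.

For $k=4$, a cap is $K_4$ with the four edges of a $4$-cycle subdivided. So for all $k$ the caps are $2$-edge-connected and have no cycle shorter than $5$. A cycle with no cap edge uses $r\ge2$ rungs, and has length at least $2r$. If $r=2$, both rungs join the same two rails and lie at least $k-1\ge3$ steps apart. A cycle which uses an edge of the first cap and leaves that cap contains the first edges of two rails $R_i,R_j$. Its length is at least $5$ unless $s_i,s_j$ are adjacent and their successors are adjacent too. The successors are adjacent only for $\{i,j\}=\{1,2\}$, so this does not happen. The other end is similar.

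For cubic graphs, vertex and edge connectivity coincide. Suppose there is a cut with at most two edges. If it contains a cap edge, it consists of two edges of that cap. Then one side consists only of vertices $u_{ij}$, and any non-empty set of these has at least three outgoing edges. So no cap edge is cut. The two caps lie on the same side, since otherwise all $k$ rails are cut. Take a vertex on the other side. Its rail is cut twice, and either its rung or a second rail is cut as well. This is a contradiction. \QED

\begin{prop}
The lattice $L(G_{k,m})$ has no $s_k$-map.
\end{prop}
Proof. Let $q$ be an $s_k$-map. Call a $k$-tuple of atoms \emph{possible} if $q$ is positive on it. We have three rules.
\begin{itemize}
\item[(a)] At any $k$ given vertices there is a possible tuple. This follows from (s1) and (s3).
\item[(b)] Atoms of a possible tuple agree on their common edges. This follows from (F1).
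\item[(c)] Let a possible tuple contain $\alpha\in A_v$, and let $e=vw$. Then $\alpha$ can be replaced by some $\beta\in A_w$ with $\beta(e)=\alpha(e)$, so that the tuple stays possible. Indeed, $\alpha\le[e,\alpha(e)]$, and this element is the supremum of two orthogonal atoms at $w$.
\end{itemize}
We refer to (c) as \emph{sliding} along $e$.

Let $(\alpha_1,\dots,\alpha_k)$ be a possible tuple at $s_1,\dots,s_k$. We claim that the sum of its values on the $k$ rail edges is $1$. Add the equations at $s_1,\dots,s_k$. It remains to see that the values on the cap edges cancel. For $k\ge5$ this follows from (b).

For $k=4$, slide $\alpha_1$ to $u_{12}$ and $\alpha_3$ to $u_{34}$. By (b) and (c), the two new atoms agree with each other on $u_{12}u_{34}$. They also agree with the original $\alpha_i$ on the four edges leading to the $s_i$. Adding their two equations shows that these four values have sum $0$. Starting again from the original tuple, we treat $u_{13},u_{24}$ in the same way. This proves the claim.

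The same argument shows that, for every possible tuple at $t_1,\dots,t_k$, the sum on the rail edges is $0$.

Now start with a possible tuple at $s_1,\dots,s_k$, and move the $i$-th atom along $R_i$. Let $y_i$ be its value on the next edge of $R_i$. Initially $\sum y_i=1$. Take the rungs in their listed order. For a rung between $R_i$ and $R_j$, slide the $i$-th and $j$-th atoms one step, to the ends of the rung. By (b), the new atoms have a common value $r$ on the rung. Their equations show that $y_i,y_j$ are replaced by $y_i+r,y_j+r$. So $\sum y_i$ does not change.

After the last rung, slide the atoms to $t_1,\dots,t_k$. We get a possible tuple there whose sum on the rail edges is $1$, a contradiction. \QED

\begin{prop}[main result]
Let $n\ge3$ and $N\ge1$. There are a finite OML $L$ of height $4$ and a commutative $s_n$-map $p$ on $L$ such that
\begin{itemize}
\item[(1)] $L$ has no $s_{n+1}$-map, so that $\ord L=n$;
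\item[(2)] $p$ is $N$-classical;
\item[(3)] $p(a,b,1,\dots,1)=0$ only if $a\perp b$;
\item[(4)] $L$ embeds as an orthomodular poset into the projections of a finite-dimensional real Hilbert space, and $p(a,b,1,\dots,1)$ is the normalized trace of the product of the corresponding projections.
\end{itemize}
\end{prop}
Proof. Put $G=H=G_{n+1,2N+1}$ and $L=L(G)$. If $|X|\le n$, some rail is disjoint from $X$. Let $h(X)$ be a vertex of such a rail.

This is an $n$-refuge. Indeed, the rails chosen for $Y\cup\{v\}$ and $Y\cup\{w\}$ both avoid $Y$ and the edge $e=vw$. If they are different, they are joined by at least two rungs, and one of these is not $e$. Proposition 3.3 now gives $p$. Statement (1) is Proposition 4.2. Statements (3) and (4) follow from Propositions 4.1 and 3.4.

It remains to prove (2). Let $F\subset L$ with $|F|\le N$. The atoms of the sets $D_a$, $a\in F$, lie at a set $T$ of at most $2N$ vertices. Some round is disjoint from $T$; let $z$ be a vertex of it. Let $X\subset T$ with $1\le|X|\le n$. We can go from $z$, inside its round, to the rail of $h(X)$, and then along this rail to $h(X)$, without meeting $X$. By ($*$), formula (\ref{p}) therefore holds with the single measure $P_z$ for all atoms at vertices of $T$. Put
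$$S_a=\{x\in\Omega_z;\ x\text{ extends an atom of }D_a\}.$$
No $x$ extends two atoms of $D_a$. Summing over $D_{a_1}\times\dots\times D_{a_n}$, we get
$$p(a_1,\dots,a_n)=P_z(S_{a_1}\cap\dots\cap S_{a_n})$$
for all $a_1,\dots,a_n\in F$. \QED

For $n=2$ we do not obtain all four properties on one lattice. Corollary 2.1 gives (1). The next proposition shows that the inequalities of \cite{NV,PVN}, even together with all others in a bounded number of events, are not sufficient for a trivariate extension.

\begin{prop}
For every $N\ge1$ there is a commutative $N$-classical $s_2$-map on a finite OML which is not a marginal of any $s_3$-map.
\end{prop}
Proof. In $G=G_{4,2N+1}$, let $H$ consist of $R_1,R_2,R_3$ and the rungs between them. For $|X|\le2$, choose $h(X)$ on one of these three rails which is disjoint from $X$. The part of each round lying in $H$ is connected. So the preceding proof shows that $h$ is a $2$-refuge in $H$, and that the resulting $s_2$-map $p$ on $L(G)$ is $N$-classical.

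Suppose that $p$ is the marginal of an $s_3$-map $q$. If an atom $\alpha$ has the value $1$ on an edge outside $H$, then $q(\alpha,\alpha,\alpha)=p(\alpha,\alpha)=0$. By (F1), all atoms in possible triples vanish outside $H$. Thus a possible triple at $s_1,s_2,s_3$ has the rail values $1,0,0$, and one at $t_1,t_2,t_3$ has the rail values $0,0,0$.

Slide three atoms along the rails as in Proposition 4.2. A rung leading to $R_4$ has the value $0$, so a single atom passes it with $y_i$ unchanged. The other rungs preserve $y_1+y_2+y_3$ as before. This gives $1=0$. \QED

By Propositions 2.1 and 2.2, a lattice whose states have dimension $d\ge1$ has order at most $d$ or infinite order. This bound has the correct growth.

\begin{prop}
There is a constant $\kappa>0$ such that, for every large $d$, some finite OML $L$ has a state space of dimension at most $d$ and satisfies $\kappa d\le\ord L<\infty$.
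\end{prop}
Proof. We use the following fact. There is $\eta>0$ such that for every large even $r$ some cubic graph $G$ on $r$ vertices has no cycle shorter than $5$, and has at least $\eta|W|$ edges leaving each set $W$ of at most $r/2$ vertices. Indeed, a random cubic graph has the first property with probability bounded away from $0$ \cite{B1}, and the second with probability tending to $1$ \cite{B2}.

A state $s$ on $L(G)$ is determined by the numbers $s([e,0])$, because
$$2s(\alpha)+1=\sum_{e\in E(v)}s([e,\alpha(e)])\qquad(\alpha\in A_v).$$
So the states have dimension at most $3r/2$. A two-valued state would select one atom at each vertex, no two of them orthogonal, and would thus solve (\ref{eq}). Hence the order is finite by Proposition 2.1.

Let $2\le n<\eta r/6$ and $|X|\le n$. Delete the edges at $X$; there are fewer than $\eta r/2$ of them. If all the remaining components had at most $r/2$ vertices, adding their boundaries would give at least $\eta r/2$ deleted edges. So one component has more than $r/2$ vertices. Choose $h(X)$ in it. Any two such components intersect, and therefore $h$ is an $n$-refuge. Apply Proposition 3.3, with $r$ the largest even number such that $3r/2\le d$. \QED

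We return to distribution functions. For observables $x_1,\dots,x_n$, that is, homomorphisms from the Borel sets to $L$, the joint distribution function of \cite{NK} is
$$F_{x_1,\dots,x_n}(r_1,\dots,r_n)=p(x_1(-\infty,r_1),\dots,x_n(-\infty,r_n)).$$
For observables with finite spectrum, it is shown there that each single such function belongs to $n$ random variables. Even a simultaneous representation of many of them does not give an extension.

\begin{coro}
Let $n\ge3$ and $N\ge1$. There are a finite OML with no $s_{n+1}$-map and an $s_n$-map on it with the following property. For any observables $x_1,\dots,x_N$ with finite spectra there are random variables $\xi_1,\dots,\xi_N$ on one probability space, such that
$$F_{x_{i_1},\dots,x_{i_n}}=F_{\xi_{i_1},\dots,\xi_{i_n}}\qquad\text{for all }i_1,\dots,i_n.$$
\end{coro}
Proof. In a lattice of height $4$, the range of an observable has at most $16$ elements. Apply Proposition 4.3 with $16N$ in place of $N$, and let $F$ be the union of the ranges. As in Proposition 2.1, the indicators of the events $S_a$ are almost surely additive. So the events $S_{x_j(\{t\})}$, with $t$ in the spectrum of $x_j$, form a partition up to a null set. Put $\xi_j=t$ on $S_{x_j(\{t\})}$. \QED

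\begin{ex}\rm
Let $G$ be the Petersen graph. Then $L(G)$ has $40$ atoms, $150$ middle elements and $232$ elements in all.

Let $|X|\le3$. A connected set of two or three vertices has at least four neighbours, and two vertices never have the same neighbours. So $G-X$ has a component with at least six vertices. As in Proposition 4.5, this gives a $3$-refuge, and hence an $s_3$-map $p$. For non-orthogonal atoms, (\ref{pair}) gives
$$p(\alpha,\beta,1)=\tfrac14,\quad\tfrac18,\quad\tfrac1{16},$$
according as their vertices are equal, adjacent or non-adjacent.

The graph has four independent vertices $s_1,\dots,s_4$. The other six vertices form three disjoint edges, and the ends of each of these edges are together adjacent to all four $s_i$. Take a possible tuple of an $s_4$-map at $s_1,\dots,s_4$. By the sliding argument used for the cap with $k=4$, the four values on the edges leaving such a pair $u,u'$ have sum $c(u)+c(u')$. Adding these three relations to the equations at the $s_i$ gives $0=1$. Hence $\ord L(G)=3$.
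\end{ex}

\end{document}
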